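\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Pb}{\overline{\mathbb P}}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\V}{\mathbb V}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}

\title[Strong approximation without UMD]{Strong approximation of stochastic integrands without the UMD property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Neerven, Veraar and Weis proved that a stochastically integrable process with values in a UMD space is a strong limit in measure of elementary processes whose integrals converge. We prove this in every Banach space when the filtration is generated by the Brownian motion and an arbitrary independent filtration, assuming only that the integral exists in the weak sense. For arbitrary filtrations we replace UMD by a strictly weaker condition. We also show that some hypothesis is necessary: the theorem fails in a separable reflexive space, for a real Brownian motion with the predictable representation property.
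\end{abstract}
\maketitle

\section{Introduction}

Let $(\Omega,\F,\P)$ carry a filtration $(\F_t)_{t\in[0,1]}$ satisfying the usual conditions. Let $H\ne\{0\}$ be a separable real Hilbert space, $W$ an $H$-cylindrical $(\F_t)$-Brownian motion, and $E$ a real Banach space. Convergence \emph{in measure} refers to $\Pb=dt\otimes\P$.

An \emph{elementary process} is a finite sum of terms $\one_{(s,t]\times G}\,h\otimes x$ with $G\in\F_s$, $h\in H$ and $x\in E$. We write $\Phi\cdot W=\int_0^\cdot\Phi\,dW$. Convergence of integrals is always meant in the norm $\|\cdot\|_\infty$ of $C([0,1];E)$.

Let $\Phi:[0,1]\times\Omega\to\mathcal L(H,E)$ be such that $\Phi h$ is strongly measurable and adapted for each $h\in H$. Consider three properties.
\begin{itemize}
\item[(W)] \emph{Weak integrability.} There is a strongly measurable map $\zeta:\Omega\to C([0,1];E)$ such that, for each $x^*\in E^*$, almost surely $\Phi^*x^*\in L^2(0,1;H)$ and $\la\zeta,x^*\ra=(\Phi^*x^*)\cdot W$.
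\item[(I)] \emph{Stochastic integrability.} There are elementary $\Phi_n$ such that $\la\Phi_nh,x^*\ra\to\la\Phi h,x^*\ra$ in measure for all $h$ and $x^*$, and $\Phi_n\cdot W$ converges in probability to some $\zeta$.
\item[(S)] \emph{Strong approximability.} There are elementary $\Phi_n$ such that $\|\Phi_nh-\Phi h\|\to0$ in measure for all $h$, and $\Phi_n\cdot W$ converges in probability to some $\zeta$.
\end{itemize}
We have (S)$\Rightarrow$(I)$\Rightarrow$(W), with the same integral $\zeta$. The second implication holds because real continuous local martingales starting at $0$ tend to $0$ uniformly in probability exactly when their quadratic variations do \cite[Proposition 17.6]{Kal}.

\subsection*{Previous results}
For deterministic integrands there is a theory in arbitrary Banach spaces, due to Rosi\'nski and Suchanecki \cite{RS} and van Neerven and Weis \cite{NW}. For random integrands the theory rests on decoupling in UMD spaces, following Garling \cite{Gar} and McConnell \cite{McC}.

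For UMD spaces, van Neerven, Veraar and Weis proved (W)$\Rightarrow$(I) in \cite[Theorem 5.9]{NVW1} and (I)$\Rightarrow$(S) in \cite[Theorem 2.1]{NVW2}. The latter is the theorem improved here; its authors relate it to a question in \cite[p.~290]{McC}. Ondrej\'at and Veraar \cite{OV} gave further weak characterizations in UMD spaces. They also showed that requiring the identity in (W) only at the terminal time is insufficient, even in Hilbert space. One-sided decoupling gives sufficient conditions for integrability in some other spaces; see \cite{CG}. To my knowledge, the implications (W)$\Rightarrow$(I)$\Rightarrow$(S) for random integrands have neither been extended to general Banach spaces nor been shown to fail.

\subsection*{New results}

\begin{thmA}
Properties {\rm(W)}, {\rm(I)} and {\rm(S)} are equivalent in each of the following cases.
\begin{itemize}
\item[(a)] $E$ is an arbitrary Banach space, and $(\F_t)$ is the usual augmentation of $\sigma(W_s:s\le t)\vee\G_t$, where $(\G_t)$ is any filtration independent of $W$.
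\item[(b)] The filtration is arbitrary, and the identity of $E$ is the strong limit of a bounded net of operators, each of which factors through a UMD space.
\end{itemize}
If moreover $\E\|\zeta\|_\infty^p<\infty$ for some $1\le p<\infty$, the approximants in {\rm(S)} can be chosen with $\E\|\Phi_n\cdot W-\zeta\|_\infty^p\to0$.
\end{thmA}

Part (a) is the main positive result. It includes the Brownian filtration, and its proof uses no decoupling. Part (b) is a short deduction from the known theorems. It covers UMD spaces, spaces with the bounded approximation property, and $L^1(\mu;X)$ for UMD spaces $X$.

The hypotheses on the space and on the filtration cannot both be dropped.

\begin{thmB}
There is a separable reflexive Banach space $E$ in which both {\rm(I)}$\Rightarrow${\rm(S)} and {\rm(W)}$\Rightarrow${\rm(I)} fail, with $H=\R$. More precisely:
\begin{enumerate}
\item There are a filtration, a real Brownian motion $W$ with the predictable representation property, and a stochastically integrable $E$-valued process $\phi$ with bounded integral $\zeta$, such that the following holds. The process $\phi$ vanishes outside a deterministic set of times of measure less than $1/100$, but for some $c>0$, every sequence of elementary processes with $\phi_n\cdot W\to\zeta$ in probability satisfies
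\[
\Pb(\|\phi_n\|\le c)\to0 .
\]
\item For another Brownian motion in a larger filtration, the same $\phi$ satisfies {\rm(W)} but not {\rm(I)}.
\end{enumerate}
\end{thmB}

\section{Preliminaries and the proof of Theorem A(b)}

Fix an orthonormal basis $(h_i)$ of $H$ and put $W^i=Wh_i$. Let $P_d$ be the orthogonal projection onto the span of the $h_i$ with $i\le d$.

We use the following standard finite-dimensional fact. Let $1\le p<\infty$, and let $\Psi\in L^p(\Omega;L^2(0,1))$ be predictable with values in $H_0\otimes E_0$, where $H_0\subset H$ and $E_0\subset E$ are finite-dimensional. Then $\Psi$ is a limit in measure of elementary $H_0\otimes E_0$-valued processes whose integrals converge to $\Psi\cdot W$ in $L^p$.

\begin{lemma}\label{stop}
Let $\Phi_n$ be elementary, $\Phi_n\cdot W\to\zeta$ in probability, and $\E\|\zeta\|_\infty^p<\infty$, where $1\le p<\infty$. Then there are elementary $\Phi_n'$ with $\|\Phi_n'-\Phi_n\|\to0$ in measure and $\E\|\Phi_n'\cdot W-\zeta\|_\infty^p\to0$.
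\end{lemma}

\begin{proof}
Set $\Phi_n$ equal to zero after the first time that $\|(\Phi_n\cdot W)_t-\zeta_t\|$ reaches $1$. With probability tending to one this changes nothing. The stopped integrals are bounded by $1+\|\zeta\|_\infty$, so they converge to $\zeta$ in $L^p$. Now apply the finite-dimensional fact.
\end{proof}

This proves the last assertion of Theorem A. It remains to prove (W)$\Rightarrow$(S).

\begin{proof}[Proof of Theorem A(b)]
We use two known facts about UMD spaces. First, (W) implies (S), as recalled above. Second, if $\Psi$ is stochastically integrable, then so is each $\Psi h_i$ with respect to $W^i$, and $\Psi\cdot W=\sum_i(\Psi h_i)\cdot W^i$ almost surely in the supremum norm \cite[Proposition 2.3]{NVW2}.

Let $\Phi$ satisfy (W). The processes $\Phi h$ and $\zeta$ take their values a.e.\ in one separable closed subspace of $E$. Choose from the net a sequence $T_n$ converging strongly to the identity on this subspace. Write $T_n=B_nA_n$, where $A_n$ maps into a UMD space.

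The process $A_n\Phi$ satisfies (W) with integral $A_n\zeta$. Truncate its series at a large $d_n\ge n$, approximate each remaining term using (S), and apply $B_n$. This gives elementary $\Phi_n$ with $\|\Phi_n-T_n\Phi P_{d_n}\|\to0$ in measure and $\|\Phi_n\cdot W-T_n\zeta\|_\infty\to0$ in probability. The paths of $\zeta$ have compact range, so $\|T_n\zeta-\zeta\|_\infty\to0$. Finally,
\[
\|T_n\Phi P_{d_n}h-\Phi h\|\le\|T_n\|\,\|\Phi(P_{d_n}h-h)\|+\|T_n\Phi h-\Phi h\|\to0\quad\text{a.e.}\qedhere
\]
\end{proof}

\section{Proof of Theorem A(a)}

Outside UMD spaces we have no control of the integral of $\one_A\Phi$, so we cannot discard the set where $\Phi$ is large. Instead we build a second Brownian motion $\wt W$ close to $W$ and evaluate $\zeta$ along $\wt W$. On each short interval, most of the time is used to reveal one Gaussian vector, which detects only the bounded part of the integrand. The rest of the path of $\wt W$ is sampled in a short window. Drawing auxiliary randomness from short time intervals is a familiar device for approximating couplings; see \cite{BL}.

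Let $\Phi$ satisfy (W). We may assume that $E$ is separable. Put $\F_t^0=\sigma(W_s:s\le t)\vee\G_t$. After a change on a $\Pb$-null set, each $\phi^i=\Phi h_i$ is $(\F^0_t)$-predictable. By continuity, $\zeta_t$ is a.s.\ equal to an $\F_t^0$-measurable variable.

Regard $W=(W^i)_i$ as an element of the Polish space $\prod_iC[0,1]$, and let $\gamma:\Omega\to(\Omega,\G_1)$ be the identity map. A \emph{copy} is a variable $\wt W$ which has the law of $W$ and is independent of $\G_1$. Every $\F_1$-measurable variable is a.s.\ of the form $Z=f(W,\gamma)$, and we put $\wt Z=f(\wt W,\gamma)$. We use the same notation for processes. This substitution is well defined up to null sets and preserves joint laws.

\begin{lemma}\label{copy}
Suppose that a sequence of copies converges to $W$ in probability. Then $\wt Z\to Z$ in probability for each strongly $\F_1$-measurable Banach space valued variable $Z$. The same holds for processes, with convergence in measure.
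\end{lemma}

\begin{proof}
This is clear for finite sums of terms $f(W)g(\gamma)x$ with $f$ bounded and continuous. Such sums are dense for convergence in probability, and the substitution preserves the law of the approximation error. For processes replace $\gamma$ by $(t,\gamma)$.
\end{proof}

\begin{proposition}\label{key}
Let $d\le\dim H$ be a positive integer and let $\varepsilon>0$. There are a copy $\wt W$ and an elementary $\Psi=\Psi P_d$ such that each of
\[
\max_{i\le d}\|\wt W^i-W^i\|_\infty,\qquad
\|\Psi\cdot W-\wt\zeta\|_\infty,\qquad
\sum_{i\le d}\|\Psi h_i-\wt\phi^i\|
\]
exceeds $\varepsilon$ only on a set of measure less than $\varepsilon$.
\end{proposition}

This implies Theorem A(a). Take $d=n\wedge\dim H$ and $\varepsilon=1/n$. The resulting copies converge to $W$ in probability, so $\Psi_n\cdot W\to\zeta$ by Lemma \ref{copy}. For every $h\in H$,
\[
\|\Psi_nh-\Phi h\|\le\|h\|\sum_{i\le d}\|\Psi_nh_i-\wt\phi^i\|
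+\|(\Phi P_dh-\Phi h)^\sim\|+\|(\Phi h)^\sim-\Phi h\|.
\]
The three terms tend to zero in measure by the proposition, by equality of laws, and by Lemma \ref{copy}, respectively.

\begin{proof}[Proof of Proposition \ref{key}]
Stopping when $\|\zeta\|$ reaches a large level changes $\Phi$ and $\zeta$ only on an event of small probability. We may therefore assume that $\zeta$ is bounded.

We use four parameters, chosen in the following order.
\begin{itemize}
\item A large number $L$. Put $A=\{\max_{i\le d}\|\phi^i\|\le L\}$ and $u^i=\one_A\phi^i$.
\item A small number $\delta\in(0,1/2)$.
\item Elementary $E$-valued $(\F_t^0)$-adapted processes $v^i$ with dyadic jump times, such that $\eta^2=\E\int_0^1\sum_{i\le d}\|u^i-v^i\|^2dt$ is small.
\item A large power of two $N$. Put $\Delta=1/N$ and $t_k=k\Delta$. Each $v^i$ is then constant in time on $(t_{k-1},t_k]$.
\end{itemize}
Let $Y_k=(W_{t_{k-1}+s}-W_{t_{k-1}})_{0\le s\le\Delta}$ be the $k$th block of $W$, with all its coordinates. Put $\pi_k=(\gamma,Y_1,\dots,Y_{k-1})$, where $\gamma$ is now regarded as an element of $(\Omega,\G_{t_k})$. Then
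\[
\zeta_{t_k}-\zeta_{t_{k-1}}=D_k(\pi_k,Y_k),\qquad v^i=v_k^i(\pi_k)\ \text{ on }(t_{k-1},t_k],
\]
for bounded measurable functions $D_k$ and $v^i_k$.

\emph{Step 1: a Gaussian vector which detects only $u$.}
On an extension of the probability space take an independent $d$-dimensional Brownian motion $W'$, and put
\[
B^i=\one_A\cdot W^i+\one_{A^c}\cdot W'^i\quad(i\le d),\qquad
\xi_k=\Delta^{-1/2}(B_{t_k}-B_{t_{k-1}}).
\]
In this step we use the filtration $\sigma(W_s,W_s':s\le t)\vee\G_1$. In it $(W,W')$ is still a Brownian motion and scalar stochastic integrals are unchanged. By L\'evy's theorem $B$ is a Brownian motion. Hence $\xi_k$ is independent of $\pi_k$ and has the standard Gaussian law $\nu$ on $\R^d$.

Define $g_k$ and $e_k\ge0$ by
\begin{align*}
g_k(\pi_k,\xi_k)&=\E[\zeta_{t_k}-\zeta_{t_{k-1}}\mid\pi_k,\xi_k],\\
\Delta\, e_k(\pi_k)^2&=\E\Big[\int_{t_{k-1}}^{t_k}\sum_{i\le d}\|u^i-v^i\|^2dt\Bigm|\pi_k\Big].
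\end{align*}
Thus $\sum_k\Delta\,\E e_k^2=\eta^2$. Since each $\la\zeta,x^*\ra$ is a bounded martingale, $\int g_k(\pi,y)\,\nu(dy)=0$ for almost every $\pi$. We claim that for almost every $\pi$ and all $f\in L^2(\nu)$,
\begin{equation}\label{pettis}
\Big\|\int\Big(g_k(\pi,y)-\sqrt\Delta\sum_{i\le d}y_iv_k^i(\pi)\Big)f(y)\,\nu(dy)\Big\|
\le\sqrt\Delta\,e_k(\pi)\|f\|_{L^2(\nu)}.
\end{equation}

Write $f(\xi_k)=\int f\,d\nu+\sum_i\int_{t_{k-1}}^{t_k}\theta^i\,dB^i$, with $\theta$ adapted to the increments of $B$ after $t_{k-1}$. Then $\theta$ is independent of $\pi_k$ and $\E\int|\theta|^2dt\le\|f\|_{L^2(\nu)}^2$. The real martingale $\la\zeta-\sum_iv^i\cdot B^i,x^*\ra$ has covariation $\la u^i-v^i,x^*\ra\,dt$ with $B^i$. Therefore $x^*$, applied to the integral in \eqref{pettis} at $\pi=\pi_k$, gives
\[
\E\Big[\int_{t_{k-1}}^{t_k}\sum_{i\le d}\la u^i-v^i,x^*\ra\,\theta^i\,dt\Bigm|\pi_k\Big].
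\]
Apply the Cauchy--Schwarz inequality. Letting $x^*$ range over a countable norming set and $f$ over a countable dense set proves \eqref{pettis}.

\emph{Step 2: construction of the copy.}
By the transfer theorem \cite[Theorem 6.10]{Kal} there is a measurable map $T_k$ such that, for an independent uniform variable $U$,
\begin{equation}\label{transfer}
(\pi_k,\xi_k,T_k(\pi_k,\xi_k,U))\overset{d}{=}(\pi_k,\xi_k,Y_k).
\end{equation}
Since $Y_k$ is independent of $\pi_k$, the map $T_k(\pi,\cdot,\cdot)$ sends $\nu\otimes du$ to the law of a Brownian block for almost every $\pi$.

Return to the original space. For $1\le k<N$, split $(t_k,t_{k+1}]$ at $s_k=t_k+(1-\delta)\Delta$. Put
\[
\hat\xi_k=((1-\delta)\Delta)^{-1/2}(W^i_{s_k}-W^i_{t_k})_{i\le d},
\]
and let $U_k$ be a uniformly distributed function of $W^1_{t_{k+1}}-W^1_{s_k}$. Define recursively
\[
\wt\pi_k=(\gamma,\wt Y_1,\dots,\wt Y_{k-1}),\qquad
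\wt Y_k=T_k(\wt\pi_k,\hat\xi_k,U_k).
\]
Because of the delay by one interval, $\wt\pi_k$ is $\F_{t_k}$-measurable and $\wt Y_k$ is $\F_{t_{k+1}}$-measurable.

The pair $(\hat\xi_k,U_k)$ has law $\nu\otimes du$ and is independent of $\F_{t_k}\vee\G_1$. By induction, $\wt\pi_k$ has the law of $\pi_k$, and $\wt Y_k$ is a Brownian block independent of $\F_{t_k}\vee\G_1$. Moreover $(\wt\pi_k,\hat\xi_k,\wt Y_k)$ has the law \eqref{transfer}. The first block of $W$ has not been used, so we put $\wt Y_N=Y_1$. Concatenating $\wt Y_1,\dots,\wt Y_N$ gives a copy $\wt W$.

\emph{Step 3: the copy is close to $W$.}
In this step consider only the first $d$ coordinates. For $k<N$ put
\[
R_k=\sqrt\Delta\,\hat\xi_k-\wt Y_k(\Delta),\qquad
R_k'=\sqrt\Delta\,\hat\xi_k-(W_{t_{k+1}}-W_{t_k}).
\]
Both are martingale difference sequences for $(\F_{t_{k+1}})_k$. By \eqref{transfer} and the definition of $B$, we have $\sum_k\E|R_k|^2\le2d\,\Pb(A^c)$. A direct computation gives $\E|R'_k|^2=2d\Delta(1-\sqrt{1-\delta})\le2d\Delta\delta$. By Doob's inequality,
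\[
\Big\|\max_{k<N}|\wt W_{t_k}-W_{t_{k+1}}+W_{t_1}|\Big\|_2
\le2\sqrt{2d}\,\big(\Pb(A^c)^{1/2}+\delta^{1/2}\big).
\]
The moduli of continuity of $W$ and $\wt W$ have the same fixed law. So the first quantity in the proposition is small in probability for large $L$, small $\delta$ and large $N$.

\emph{Step 4: the approximating integral.}
Put $F_k(\pi,y,u)=D_k(\pi,T_k(\pi,y,u))$. Then $\int_0^1F_k\,du=g_k$ and
\[
\wt\zeta_{t_k}-\wt\zeta_{t_{k-1}}=F_k(\wt\pi_k,\hat\xi_k,U_k)\qquad(k<N).
\]
Approximate $F_k$ by a simple function and subtract its mean in $(y,u)$. This gives a bounded function $F_k'$ with finite-dimensional range such that
\[
\iint F'_k(\pi,y,u)\,\nu(dy)\,du=0,\qquad\|F_k-F_k'\|_{L^2}\le N^{-2}.
\]
The function $g_k'=\int_0^1F_k'\,du$ satisfies \eqref{pettis} with $e_k$ replaced by
\[
e_k'(\pi)=e_k(\pi)+\Delta^{-1/2}\|(F_k-F'_k)(\pi,\cdot,\cdot)\|_{L^2(\nu\otimes du;E)},
\]
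and
\begin{equation}\label{eprime}
\Big(\sum_{k<N}\Delta\,\E (e_k')^2\Big)^{1/2}\le\eta+N^{-1}.
\end{equation}

By finite-dimensional martingale representation,
\[
F_k'(\wt\pi_k,\hat\xi_k,U_k)=\sum_{i\le d}\int_{t_k}^{t_{k+1}}\psi^i\,dW^i
\]
for square integrable predictable processes $\psi^i$ with finite-dimensional range. Set $\psi^i=0$ on $[0,t_1]$ and $\Psi=\sum_{i\le d}h_i\otimes\psi^i$. Let
\[
\varpi=\sup_{|s-t|\le2\Delta}\|\wt\zeta_t-\wt\zeta_s\|,\qquad
R=\sum_{k<N}\|(F_k-F_k')(\wt\pi_k,\hat\xi_k,U_k)\|.
\]
For $t\in[t_k,t_{k+1}]$ with $1\le k<N$, we have
\[
\E[\wt\zeta_{t_{N-1}}\mid\F_t]=\wt\zeta_{t_{k-1}}+\E[\wt\zeta_{t_k}-\wt\zeta_{t_{k-1}}\mid\F_t],
\]
and the left side vanishes for $t\le t_1$. Hence, for every $t$, almost surely
\[
\|(\Psi\cdot W)_t-\wt\zeta_t\|\le\varpi+\E[\varpi+R\mid\F_t].
\]
Here $\|R\|_2\le1/N$, and $\|\varpi\|_2\to0$ as $N\to\infty$ because $\wt\zeta$ has the law of the bounded continuous process $\zeta$. By Doob's inequality, $\|\Psi\cdot W-\wt\zeta\|_\infty\to0$ in $L^2$ as $N\to\infty$.

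\emph{Step 5: the approximating integrand.}
Let $t=t_k+s(1-\delta)\Delta$ with $0<s<1$, and put
\[
b=((1-\delta)\Delta)^{-1/2}(W^i_t-W^i_{t_k})_{i\le d}.
\]
Let $p_r$ be the centred Gaussian density on $\R^d$ with covariance $rI$. Then
\[
\E[F_k'(\wt\pi_k,\hat\xi_k,U_k)\mid\F_t]=\int g_k'(\wt\pi_k,y)\,p_{1-s}(y-b)\,dy.
\]
By It\^o's formula,
\[
\psi_t^i=\frac1{\sqrt{(1-\delta)\Delta}}\int g'_k(\wt\pi_k,y)f^i_{s,b}(y)\,\nu(dy),\qquad
f^i_{s,b}(y)=\frac{\partial_{b_i}p_{1-s}(y-b)}{p_1(y)}.
\]
We have $\int y_jf^i_{s,b}\,d\nu=\delta_{ij}$, and $K(s,b)=\max_i\|f^i_{s,b}\|_{L^2(\nu)}$ is finite. Put $a=(1-\delta)^{-1/2}$. Applying \eqref{pettis} to $g_k'$ gives
\begin{equation}\label{bulk}
\|\psi^i_t-a\,\wt v^i_{t-\Delta}\|\le2\,e_k'(\wt\pi_k)K(s,b).
\end{equation}
Under normalized $\Pb$ on $\bigcup_k(t_k,s_k)\times\Omega$, the law of $(s,b)$ depends only on $d$. By \eqref{eprime}, the right side of \eqref{bulk} is therefore small in measure when $\eta+N^{-1}$ is small. The remaining times have measure at most $\delta+\Delta$.

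Finally,
\[
\|a\,\wt v^i_{t-\Delta}-\wt\phi^i_t\|\le
2\|\wt v^i_{t-\Delta}-\wt v^i_t\|+2\|\wt v^i_t-\wt u^i_t\|+(a-1)L+\|\wt u^i_t-\wt\phi^i_t\|.
\]
The last term vanishes outside a set of measure $\Pb(A^c)$. The choices of $L$, $\delta$, $v$ and $N$, in this order, make the four terms small in measure, from right to left. Thus $\Psi$ has the required approximation properties. By the finite-dimensional fact of Section 2, it can be replaced by an elementary process.
\end{proof}

\section{The counterexample}

We now start afresh with the notation. The filtration will be generated by a Brownian motion and by infinitely many levels of discrete data, each level being encoded by a rule that depends on the next. This infinite regress is modelled on Tsirelson's equation \cite{Tsi}. The letter $C$ denotes absolute constants.

\subsection{Steps, cells and codes}
For $n\ge1$ put
\[
m_n=4^{n+3},\qquad s_n=2^{n+5},\qquad\ell_n=2^{-n}/m_n.
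\]
A \emph{step of level $n$} is a dyadic interval $I=(t_I,t_I+2^{-n}]\subset(0,1]$. It is divided into consecutive \emph{cells} $I_1,\dots,I_{m_n}$ of length $\ell_n$.

Let $\K_n$ be the field with $2^n$ elements and $\V_n=\K_n^{m_n}$. Let $\X$ be the compact space of all families $x=(x_I)_I$, indexed by the steps, where
\[
x_I=(a_I(x),b_I(x))\in\V_n\times\V_n\quad\text{if $I$ has level $n$.}
\]

We use the rank-metric codes of Delsarte and Gabidulin \cite{Del,Gab}. Put $q=2^n$ and identify $\V_n$ with the field of $q^{m_n}$ elements. Let $\mathcal M_n$ be the set of $\K_n$-linear maps
\[
b\mapsto\sum_{i=0}^{s_n-1}z_ib^{q^i},\qquad z_i\in\V_n.
\]
A nonzero polynomial of this form has at most $q^{s_n-1}$ roots, and $s_n\le m_n$. Hence $|\mathcal M_n|=2^{nm_ns_n}$, and
\begin{equation}\label{code}
\dim\ker(L-L')<s_n\quad\text{for distinct }L,L'\in\mathcal M_n.
\end{equation}

The coordinates of level $n+1$ together take $2^{(n+1)m_n2^{n+4}}\le|\mathcal M_n|$ values. For each step $I$ of level $n$ we may therefore fix a map $L_I:\X\to\mathcal M_n$ which is an \emph{injective} function of the list
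\[
(x_J:\ J\text{ of level }n+1,\ J\subset(0,t_I]).
\]
In particular $L_I$ is constant if $t_I=0$. Put
\[
w_I(x)=a_I(x)-L_I(x)b_I(x).
\]

\subsection{The filtration}
Let $\chi_n$ be a bijection of $\K_n$ onto the midpoints of the $2^n$ equal subintervals of $[-n,n]$. Then
\begin{equation}\label{chi}
|\chi_n|\le n,\qquad\sum_{z\in\K_n}\chi_n(z)=0.
\end{equation}
For a real Brownian motion $W$, write $W(J)$ for its increment over an interval $J$. For $I$ of level $n$, define $\beta_I\in\V_n$ by requiring $\chi_n(\beta_{I,j})$ to be the midpoint nearest to $\ell_n^{-1/2}W(I_j)$. The error in rounding a number $z$ is at most $n2^{-n}+(|z|-n)_+$, so
\begin{equation}\label{round}
\|\ell_n^{1/2}\chi_n(\beta_{I,j})-W(I_j)\|_4\le Cn2^{-n}\ell_n^{1/2}.
\end{equation}

Choose inductively pairwise disjoint, compact, nowhere dense sets $S_I\subset I_1$ of positive measure. Their union $S$ has measure at most $\sum_n1/m_n<1/100$. Let $\alpha_I$ be a function of $\int\one_{S_I}dW$ which is uniformly distributed on $\V_n$.

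Let $\Omega=C[0,1]\times\X$, with coordinates $(W,X)$. Let $\F_t^0$ be generated by the $W_s$ with $s\le t$ and the $X_I$ with $I\subset(0,t]$. Consider the equations
\begin{equation}\label{system}
b_I(X)=\beta_I,\qquad w_I(X)=\alpha_I .
\end{equation}

\begin{lemma}\label{extreme}
There is a Borel probability $\P$ on $\Omega$ such that $W$ is an $(\F_t^0)$-Brownian motion, \eqref{system} holds a.s.\ for all $I$, and the constants together with the terminal values of real elementary integrals span a dense subspace of $L^1(\P)$.
\end{lemma}

\begin{proof}
Let $\mathcal P_p$ be the convex set of probabilities under which $W$ is an $(\F_t^0)$-Brownian motion and \eqref{system} holds at all levels $\le p$. It is nonempty. Indeed, put $X_I=0$ at levels above $p$ and solve \eqref{system} successively at levels $p,p-1,\dots,1$. Each $X_I$ is then a function of $W$ up to the end of $I$.

The probabilities whose first marginal is Wiener measure form a weakly compact set. On this set, $\P\mapsto\E[f(W)g(X)]$ is continuous for bounded Borel $f$ and continuous $g$, as one sees by approximating $f$ in $L^1$ by bounded continuous functions. Both the independence of $W_t-W_s$ from $\F^0_s$ and the equations \eqref{system} are expressed by linear equations, each involving finitely many such expectations. So the sets $\mathcal P_p$ are compact and decreasing. Their intersection $\mathcal P$ is nonempty and has an extreme point $\P$.

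We finish with the extremality argument of Jacod and Yor \cite{JY}. If the stated subspace were not dense, it would be annihilated by some $g\ne0$ with $|g|\le1$. Under the probabilities $(1\pm g)\P$, the equations \eqref{system} hold and $W$ is a continuous martingale with quadratic variation $t$. By L\'evy's theorem both belong to $\mathcal P$, which contradicts extremality.
\end{proof}

Fix this $\P$ and let $(\F_t)$ be the usual augmentation of $(\F_t^0)$. By the density statement and Doob's weak-type inequality, $W$ has the predictable representation property.

\subsection{The space and the integrand}
Let $(\varepsilon_{I,r})_r$ be an orthonormal basis of the finite-dimensional space of centred functions of $\alpha_I$. We have $\varepsilon_{I,r}=\int_0^1\theta_{I,r}\,dW$, where $\theta_{I,r}$ is predictable and vanishes outside $S_I\times\Omega$. The spaces
\[
Y_I=\Big\{\sum_rc_r\varepsilon_{I,r}:\ c_r\in L^2(\F_{t_I})\Big\}
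\]
are closed in $L^2(\P)$, because $\alpha_I$ is independent of $\F_{t_I}$. They are mutually orthogonal, because the $S_I$ are disjoint. Let $Y$ be their closed orthogonal sum.

Let $\mathcal C_n$ be the finite-dimensional space of real functions on $\X$ that depend only on the coordinates of level $\le n$. Let $\B\subset C(\X)$ be the space of functions with finite norm
\[
\|f\|_\B=\inf\Big\{\Big(\sum_{n\ge1}2^{n/2}\|f_n\|_\infty^2\Big)^{1/2}:\ f=\sum_nf_n,\ f_n\in\mathcal C_n\Big\}.
\]
It is a quotient of an $\ell^2$-sum of finite-dimensional spaces, so it is separable and reflexive. It embeds continuously in $C(\X)$. Put
\[
F=\{f\in\B:\ f(X)\in Y\},\qquad E=F^*.
\]
The subspace $F$ is closed. Hence $E$ is separable and reflexive, and $E^*=F$.

The evaluations $\delta_x\in E$ separate the points of $F$, so they span a dense subspace of $E$. If $x$ and $y$ agree at all levels $\le n$, then $\|\delta_x-\delta_y\|\le C2^{-n/4}$. Thus $x\mapsto\delta_x$ is continuous, and
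\[
\xi=\delta_X
\]
is a bounded, strongly measurable $E$-valued variable. Its mean is zero, since all elements of $Y$ are centred. Define the predictable $E$-valued process
\[
\phi=\sum_I\sum_r\E[\xi\,\varepsilon_{I,r}\mid\F_{t_I}]\,\theta_{I,r}.
\]
At each time at most one $I$ contributes, and $\phi$ vanishes outside $S\times\Omega$. For $f\in F$, the orthogonal expansion of $f(X)\in Y$ shows that $\la\phi,f\ra\in L^2(\Pb)$ and
\begin{equation}\label{weak}
\la\xi,f\ra=f(X)=\int_0^1\la\phi,f\ra\,dW.
\end{equation}

\begin{lemma}\label{integrable}
The process $\phi$ is stochastically integrable, with bounded integral $\zeta_t=\E[\xi\mid\F_t]$.
\end{lemma}

\begin{proof}
Approximate $\xi$ by simple functions and apply Lemma \ref{extreme}. Since $\E\xi=0$, we obtain elementary $\phi_n$ with $\int_0^1\phi_n\,dW\to\xi$ in $L^1(\Omega;E)$. By Doob's weak-type inequality, $\phi_n\cdot W$ converges in probability to a continuous version $\zeta$ of $\E[\xi\mid\F_t]$. By \eqref{weak}, $\la\phi_n-\phi,f\ra\cdot W\to0$ in probability for each $f\in E^*$. Hence $\la\phi_n,f\ra\to\la\phi,f\ra$ in measure.
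\end{proof}

\section{Proof of Theorem B}

The obstruction to approximation is the following family of dual variables. As in the constructions of Enflo \cite{Enf} and Davie \cite{Dav} for the approximation problem, a telescoping sum carries a nonzero trace to infinitely fine scales.

\begin{proposition}\label{dual}
There are a constant $C_0$ and a predictable $E^*$-valued process $\psi$ with $\|\psi\|\le C_0$ having the following property. For every predictable set $A$ there is $N_A\in L^2(\Omega;E^*)$, of norm at most $C_0$, such that
\begin{align}
\la z,N_A\ra&=\int_0^1\one_A\la z,\psi\ra\,dW\quad\text{a.s., for each }z\in E,\label{d1}\\
\la\xi,N_A\ra&=\int_0^1\one_A\,dt\quad\text{a.s.}\label{d2}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1: active steps.}
For $x,y\in\X$, let $\tau_n=\tau_n(x,y)$ be the smallest right endpoint of a step $I$ of level $\le n$ with $x_I\ne y_I$. Put $\tau_n=1$ if there is no such step. Then $\tau_n$ is symmetric in $x$ and $y$, is a multiple of $2^{-n}$, and is nonincreasing in $n$. Call a step $I$ of level $n$ \emph{active} for $(x,y)$ if
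\[
\tau_{n+1}\le t_I<\tau_n.
\]
We record three consequences of the definition.
\begin{itemize}
\item Whether $I$ is active depends only on the $x_J,y_J$ with $J\subset(0,t_I]$ of level $\le n+1$.
\item If $I$ is active, then $x_J\ne y_J$ for some $J\subset(0,t_I]$ of level exactly $n+1$. Hence $L_I(x)\ne L_I(y)$.
\item The active steps of level $n$ fill a possibly empty interval $(u,\tau_n]$, where $|u-\tau_{n+1}|\le2^{-n}$. On all of them except possibly the last, $x_I=y_I$.
\end{itemize}

\emph{Step 2: predicting the increments.}
Let $M:\V_n\to\V_n$ be linear with $\dim\ker M<s_n$, and put
\[
K_j=\{b\in\ker M:\ b_1=\dots=b_j=0\},\qquad 0\le j\le m_n.
\]
Call $j\in\{1,\dots,m_n\}$ \emph{good} for $M$ if $j\ge2$ and $K_j=K_{j-1}$. At most $s_n$ indices are not good. For good $j$, the functional $b_j$ vanishes on the common kernel of $M,b_1,\dots,b_{j-1}$. We can therefore fix linear functionals $\rho_j^M$ and $\mu_j^M$ such that
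\begin{equation}\label{pivot}
b_j=\rho^M_j(Mb)+\mu^M_j(b_1,\dots,b_{j-1})\qquad(b\in\V_n).
\end{equation}
Necessarily $\rho_j^M\ne0$.

Suppose that $I$ has level $n$ and is active for $(x,y)$. By \eqref{code}, the above applies to $M=L_I(x)-L_I(y)$. If $j$ is good for $M$, put
\[
c_{I,j}(x,y)=\ell_n^{1/2}\chi_n\Big(\rho_j^M\big(w_I(y)-w_I(x)\big)+\mu_j^M\big(b_{I,1}(y),\dots,b_{I,j-1}(y)\big)\Big).
\]
In all other cases put $c_{I,j}(x,y)=0$. These functions have three properties.

(i) \emph{For each $y\in\X$, the function $c_{I,j}(\cdot,y)$ belongs to $F\cap\mathcal C_{n+1}$ and is bounded by $n\ell_n^{1/2}$.} Only membership in $F$ needs proof. When $x=X$, the activity of $I$ and the map $M$ are $\F_{t_I}$-measurable, and $w_I(X)=\alpha_I$. For each fixed $M$, the variable $\rho_j^M(\alpha_I)$ is uniform on $\K_n$. By \eqref{chi}, the displayed expression is then a centred function of $\alpha_I$. Thus $c_{I,j}(X,y)\in Y_I$.

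(ii) \emph{The $F$-valued variable $c_{I,j}(\cdot,X)$ is measurable at the left endpoint of $I_j$.} It vanishes for $j=1$. For $j\ge2$ it depends only on $\F_{t_I}$, on $\alpha_I$, and on $\beta_{I,1},\dots,\beta_{I,j-1}$. Recall that $\alpha_I$ is determined in the first cell.

(iii) \emph{If $I$ is active, $j$ is good and $x_I=y_I$, then $c_{I,j}(x,y)=\ell_n^{1/2}\chi_n(b_{I,j}(y))$.} In this case $w_I(y)-w_I(x)=Mb_I(y)$, so \eqref{pivot} applies.

Define
\[
\psi^n=\sum_{I\text{ of level }n}\ \sum_j\one_{I_j}\,c_{I,j}(\cdot,X),\qquad\psi=\sum_{n\ge1}\psi^n.
\]
By (i) and (ii), $\psi^n$ is an elementary $F$-valued process of norm at most $2^{(n+1)/4}n\ell_n^{1/2}$. These bounds are summable, so $\psi$ is bounded and predictable.

\emph{Step 3: the integral at level $n$ measures elapsed time.}
Fix a predictable set $A$ and put
\[
\kappa(t)=\int_0^t\one_A\,ds,\qquad g_n=\int_0^1\one_A\psi^n\,dW.
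\]
The variable $g_n$ takes values in $F\cap\mathcal C_{n+1}$. Define a random element of $\mathcal C_{n+1}$ by
\[
e_n(x)=g_n(x)-\kappa(\tau_n(x,X))+\kappa(\tau_{n+1}(x,X)).
\]
We claim that
\begin{equation}\label{error}
\Big(\E\sup_{x\in\X}|e_n(x)|^2\Big)^{1/2}\le Cn2^{-n/2}.
\end{equation}

Number the $1/\ell_n$ cells of level $n$ chronologically. If the $i$th cell is $I_j$, write
\[
Z_i=W(I_j),\qquad D_i=\int_{I_j}\one_A\,dW,\qquad\kappa_i=\int_{I_j}\one_A\,dt,
\]
\[
Q_i=\ell_n^{1/2}\chi_n(\beta_{I,j}),\qquad c_i=c_{I,j}(x,X).
\]
Then $g_n(x)=\sum c_iD_i$, where the sum runs over the cells in $(u,\tau_n]$. By (iii) and \eqref{system}, we have $c_i=Q_i$ on these cells with at most $2^ns_n+m_n\le2m_n$ exceptions. On the exceptional cells, $|c_i-Q_i|\le2n\ell_n^{1/2}$. Since $m_n\ell_n=2^{-n}$, the Cauchy--Schwarz inequality gives
\begin{align*}
|e_n(x)|\le{}&3n2^{-n/2}\Big(\sum_iD_i^2\Big)^{1/2}+\sum_i|Q_i-Z_i|\,|D_i|\\
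&+2\max_k\Big|\sum_{i\le k}(Z_iD_i-\kappa_i)\Big|+2^{-n}.
\end{align*}
The sums now run over all cells of level $n$, so the right side does not depend on $x$.

We have $\E\sum_iD_i^2\le1$ and $\|Z_i\|_4+\|D_i\|_4\le C\ell_n^{1/2}$. By \eqref{round}, the second term has $L^2$-norm at most $Cn2^{-n}$. The variables $Z_iD_i-\kappa_i$ are martingale differences of $L^2$-norm at most $C\ell_n$. By Doob's inequality the third term therefore has $L^2$-norm at most $C\ell_n^{1/2}$. This proves \eqref{error}.

\emph{Step 4: telescoping.}
Define
\[
N_A=\kappa(\tau_1(\cdot,X))+\sum_{n\ge1}e_n.
\]
Since $\|e_n\|_\B\le2^{(n+1)/4}\|e_n\|_\infty$, estimate \eqref{error} shows that the series converges absolutely in $L^2(\Omega;\B)$, hence also a.s.\ in $\B$. Its norm is bounded independently of $A$. Its partial sums are
\begin{equation}\label{partial}
N^{(p)}=\kappa(\tau_1(\cdot,X))+\sum_{n<p}e_n=\sum_{n<p}g_n+\kappa(\tau_p(\cdot,X)).
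\end{equation}

Fix $y\in\X$ and let $I=(0,2^{-p}]$. As $L_I$ is constant, $X_I=y_I$ forces $\alpha_I=w_I(y)$, which has probability $|\V_p|^{-1}$. Hence
\begin{equation}\label{split}
\|\tau_p(X,y)\|_2\le2^{-p}+|\V_p|^{-1/2}\to0.
\end{equation}

We check that $N_A$ takes values in $F$. Fix $\omega$ at which the series converges. Put $y=X(\omega)$, $f=N_A(\omega)\in\B$ and $f_p=\sum_{n<p}g_n(\omega)\in F$. Since $\kappa(t)\le t$, formula \eqref{partial} gives
\[
|f(x)-f_p(x)|\le\|N_A(\omega)-N^{(p)}(\omega)\|_\infty+\tau_p(x,y)\qquad(x\in\X).
\]
Here $f$, $f_p$ and $y$ are fixed. By \eqref{split}, $f_p(X)\to f(X)$ in $L^2(\P)$. As $Y$ is closed, $f\in F$.

Next fix $x\in\X$. By \eqref{partial} and \eqref{split},
\[
N_A(x)=\sum_{n\ge1}g_n(x)=\int_0^1\one_A\la\delta_x,\psi\ra\,dW\quad\text{in }L^2(\P).
\]
Thus \eqref{d1} holds for $z=\delta_x$. Both of its sides are bounded linear maps from $E$ to $L^2(\P)$, so it holds for all $z\in E$.

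Finally, evaluate $N_A(\omega)$ at $x=X(\omega)$. All $\tau_n$ equal $1$ and no step is active, so $e_n(x)=0$ for every $n$. Hence $N_A(X)=\kappa(1)$, which is \eqref{d2}.
\end{proof}

\begin{proof}[Proof of Theorem B]
(1) By Section 4 and Lemma \ref{integrable}, only the assertion about approximating sequences remains. Let $\phi'$ be elementary. By \eqref{d1} and the scalar It\^o isometry,
\[
\E\Big\la\int_0^1\phi'\,dW,N_A\Big\ra=\E\int_0^1\one_A\la\phi',\psi\ra\,dt.
\]
Together with \eqref{d2}, this gives
\[
\Pb(A)\le C_0\Big\|\xi-\int_0^1\phi'\,dW\Big\|_{L^2(\Omega;E)}+C_0\,\E\int_0^1\one_A\|\phi'\|\,dt.
\]
Taking $A=\{\|\phi'\|\le1/(2C_0)\}$, we obtain
\[
\Pb\Big(\|\phi'\|\le\frac1{2C_0}\Big)\le2C_0\Big\|\xi-\int_0^1\phi'\,dW\Big\|_{L^2(\Omega;E)}.
\]
Now let $\phi_n$ be elementary with $\phi_n\cdot W\to\zeta$ in probability. Apply this inequality to the processes $\phi_n'$ given by Lemma \ref{stop} with $p=2$. Since $\|\phi_n-\phi_n'\|\to0$ in measure, the assertion follows with $c=1/(4C_0)$. As $\phi$ vanishes outside $S\times\Omega$, no such sequence converges to $\phi$ in measure. Thus (S) fails.

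(2) Enlarge the filtration by an independent Brownian motion $W'$, and put
\[
W^*=\one_S\cdot W+\one_{S^c}\cdot W'.
\]
This is a Brownian motion. Since $\phi$ vanishes outside $S\times\Omega$, it satisfies (W) with respect to $W^*$, with integral $\zeta$.

Take $A=S^c\times\Omega$. By \eqref{d1}, each $\la z,N_A\ra$ is orthogonal to all real elementary integrals with respect to $W^*$. Hence, for every elementary $\phi'$ in the enlarged filtration,
\[
\frac{99}{100}\le\E\la\xi,N_A\ra\le C_0\Big\|\xi-\int_0^1\phi'\,dW^*\Big\|_{L^2(\Omega;E)}.
\]
By Lemma \ref{stop}, $\zeta$ is not a limit in probability of elementary integrals with respect to $W^*$. Thus (I) fails.
\end{proof}

\subsection*{Remarks}
The space $E$ fails the approximation property. Indeed, for $A=S^c\times\Omega$ and any finite rank operator $T$ on $E$, formulas \eqref{weak} and \eqref{d1} give $\E\la T\xi,N_A\ra=0$. So the identity cannot be approximated by finite rank operators on the compact set $\{\delta_x:x\in\X\}$. I do not know whether a superreflexive space can have the property in Theorem B(1).

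\end{document}
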